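\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{natbib}
\usepackage[margin=1.25in]{geometry}
\usepackage[onehalfspacing]{setspace}

\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\df}[1]{\textit{#1}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Ls}{Ls}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Recovering Preferences by Taking Closures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the preference recovery theorem of Chambers, Echenique and Lambert, in both its deterministic and its statistical form. The proof names the limit: rationalizing preferences converge to the topological closure of the revealed preference relation. The statistical theorem reduces to the same fact through the ordinary strong law of large numbers. The argument does not need local compactness, and it gives almost sure convergence.
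\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper gives a simpler proof that preferences can be recovered from large but finite sets of binary choices. The result is due to \citet*{CEL21}, henceforth CEL. In their story, Alice shows Bob one pair of alternatives after another and records which one he picks. After each answer she fits a preference to her records. The question is whether the fitted preferences approach Bob's own.

CEL show that they do, provided Alice draws them from a closed class of locally strict preferences. If Bob never errs, all exact rationalizations converge to one limit (their Theorem~1). If the pairs are random and Bob sometimes errs, a preference that contradicts the fewest observations is a consistent estimator (their Theorem~2). CEL prove the first statement by intersecting nested compact sets of preferences. They prove the second separately, from the theory of extremum estimators.

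We derive both from one observation. Suppose that a relation $R$ ranks a dense set of pairs, in one direction or the other, and that a locally strict preference $\succeq$ contains $R$. The strict relation $\succ$ is open and contains no reversed pair of $R$, so $R$ is dense in $\succ$. Local strictness says that $\succ$ is dense in $\succeq$. Hence
\[
{\succeq}=\cl R,
\]
where $\cl$ denotes topological closure. A diagonal argument turns this identity into a convergence criterion. Without errors, we apply the criterion to Bob's observed choices. With errors, we apply it to his true strict preference.

The only outside theorem that the proofs use, beyond elementary topology and measure theory, is the strong law of large numbers for Bernoulli variables. The results are also somewhat stronger than the originals. The limit is given by a formula, the space of alternatives can be any separable metrizable space, and the estimator converges almost surely. CEL's additional theorem on convergence rates is not reproved here.

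After a review of earlier work, Section~\ref{sec:model} sets up the model and Section~\ref{sec:results} states the results. Section~\ref{sec:discussion} compares the argument with the original one. The appendices contain the complete proofs.

\subsection{Related literature.}

The closest work is CEL, from which we take the model, the estimator and the two theorems. Its precursor is \citet*{CEL18}, and \citet*{CEL23} extend the analysis to utility functions. We know of no proofs of the two theorems in full generality other than CEL's. The identity above rests on the same three facts as CEL's Lemma~1: openness of strict preference, density of the data, and local strictness. The last notion is due to \citet{BS94}.

Recovery from finite demand data goes back to \citet{MC78}. For binary choices, \citet*[Proposition~1]{KMP21} give a very short proof that each strict comparison between interior commodity bundles is eventually revealed. They assume monotone preferences and, as they point out, their argument does not recover the preference on the whole space. We too work one comparison at a time, but without monotonicity, and we obtain convergence of the entire relation.

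The remaining ingredients are classical. Lemma~\ref{lem:selection} is the selection theorem for sequences of sets, with its usual proof \citep[\S29]{Kur66}. The idea that consistency needs only a one-sided bound on the sample criterion is due to \citet{Wald49}; see \citet{AW95} for a general version. Applying the strong law to a countable family of test objects is the device of \citet{Var58}. Equation~\eqref{eq:gap} below is the excess-risk identity of binary classification \citep*[Chapter~2]{DGL96}, and CEL make the same computation to prove identification. Our contribution is the closure criterion and the reduction of both theorems to it.

\section{Model}\label{sec:model}

We follow CEL. The alternatives form a nonempty topological space $X$. Binary relations are subsets of $X\times X$, and $R^{-1}=\{(y,x):(x,y)\in R\}$. A \df{preference} is a closed relation $\succeq$ that is complete, meaning that ${\succeq}\cup{\succeq}^{-1}=X\times X$. It need not be transitive. We write $\succ$ for its strict part, $\sim$ for its indifference part, and $\prec$ for ${\succ}^{-1}$. By completeness,
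\[
{\prec}=(X\times X)\setminus{\succeq},
\]
so both $\prec$ and $\succ$ are open. A preference is \df{locally strict} if every neighborhood of a pair in $\succeq$ meets $\succ$; equivalently, if ${\succeq}=\cl({\succ})$. Alice selects her estimates from a class of preferences $\Pc$.

\subsection{Revealed preference models.}

Alice fixes a sequence $B_1,B_2,\dots$ of unordered pairs of alternatives. Her $n$-th experiment is $\Sigma_n=\{B_1,\dots,B_n\}$. Bob's answers are given by a \df{choice function} $c$, with $c(\{x,y\})\in\{x,y\}$. A preference $\succeq$ \df{rationalizes} $c$ on $\Sigma_n$ if $x\succeq y$ whenever $\{x,y\}\in\Sigma_n$ and $c(\{x,y\})=x$. The \df{revealed preference relation} collects all the answers, together with the diagonal:
\[
R_c=\{(x,y): x=y, \text{ or } \{x,y\}=B_k \text{ and } c(B_k)=x \text{ for some } k\}.
\]
The experiments are \df{exhaustive} if $D=\bigcup_k B_k$ is dense in $X$ and every two distinct points of $D$ make up some $B_k$.

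\subsection{Statistical preference models.}

Now Bob has a true preference ${\succeq}^*\in\Pc$. The two alternatives of each problem are independent draws from a Borel probability measure $\lambda$ on $X$. We write $m=\lambda\otimes\lambda$. Facing distinct alternatives $x$ and $y$, Bob picks $x$ with probability $q(x,y)=1-q(y,x)$. The function $q$ is measurable and may depend on $\succeq^*$. The only other restriction is that
\[
q(x,y)>1/2\quad\text{whenever } x\succ^* y.
\]
Draws and choices are independent across problems.

Record the $k$-th observation as an ordered pair $z_k$, with the chosen alternative first. The fraction of the first $n$ observations that contradict a preference $\succeq$ is
\[
d_n({\succeq})=\frac1n\,\bigl|\{k\le n: z_k\notin{\succeq}\}\bigr|.
\]
A \df{Kemeny minimizer} is any ${\succeq}_n$ that minimizes $d_n$ over $\Pc$. One exists because $d_n$ takes finitely many values.\footnote{CEL count distinct pairs rather than indices $k$. Under Assumption~3$'$ below, the diagonal is $m$-null. So almost surely no alternative is drawn twice, and the two counts agree.}

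\section{Main results}\label{sec:results}

Let $(F_n)$ be a sequence of subsets of $X\times X$. Its \df{lower limit} $\Li F_n$ is the set of points each of whose neighborhoods meets $F_n$ for all large $n$. Its \df{upper limit} $\Ls F_n$ is the set of points each of whose neighborhoods meets $F_n$ for infinitely many $n$. Both sets are closed, and $\Li F_n\subseteq\Ls F_n$. We write $F_n\to F$ if both equal $F$. This is \df{closed convergence}. For preferences on a metrizable space, the two conditions by which CEL define ${\succeq}_n\to{\succeq}$ say exactly that ${\succeq}\subseteq\Li{\succeq}_n$ and $\Ls{\succeq}_n\subseteq{\succeq}$.

Two assumptions are common to both models.

\medskip
\noindent\textsc{Assumption 1.} $X$ is separable and metrizable.

\medskip
\noindent\textsc{Assumption 2.} Every member of $\Pc$ is locally strict, and $\Pc$ contains the limit of every convergent sequence of its members.

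\medskip
CEL also require $X$ to be locally compact and completely metrizable. Closed convergence is then given by a metric $\rho$, and Assumption~2 is their hypothesis that $\Pc$ is a closed set of locally strict preferences.\footnote{It does not matter whether $\Pc$ is taken to be closed among preferences or among all closed relations. A limit of preferences is closed, and it is complete because one of $(x,y)$ and $(y,x)$ lies in infinitely many terms.}

Both theorems follow from the next criterion.

\begin{proposition}\label{prop:closure}
Suppose Assumptions 1 and 2 hold. Let $R$ be a relation such that $R\cup R^{-1}$ is dense in $X\times X$, and let $({\succeq}_n)$ be a sequence in $\Pc$. If each pair in $R$ belongs to ${\succeq}_n$ for all large $n$, then ${\succeq}_n\to\cl R$ and $\cl R\in\Pc$.
\end{proposition}

Appendix~\ref{app:closure} proves Proposition~\ref{prop:closure}. How large $n$ must be is allowed to depend on the pair.

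\subsection{Convergence in revealed preference models.}

When choices are exact, the required density comes from the design.

\medskip
\noindent\textsc{Assumption 3.} The experiments are exhaustive.

\begin{theorem}\label{thm:revealed}
Suppose Assumptions 1--3 hold, and let $c$ be any choice function. If ${\succeq}_n\in\Pc$ rationalizes $c$ on $\Sigma_n$ for every $n$, then $\cl R_c\in\Pc$ and
\[
{\succeq}_n\to\cl R_c.
\]
In particular, all such sequences have the same limit.
\end{theorem}

Appendix~\ref{app:revealed} proves Theorem~\ref{thm:revealed}, which contains CEL's Theorem~1. Their Corollary~1 follows as well. If a single ${\succeq}^*\in\Pc$ rationalizes all of Bob's choices, the theorem applies to the constant sequence ${\succeq}^*$, so the common limit is ${\succeq}^*$.

\subsection{Convergence in statistical preference models.}

With random problems, CEL replace exhaustiveness by the following condition.

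\medskip
\noindent\textsc{Assumption 3$'$.} The measure $\lambda$ has full support, and $m({\sim})=0$ for every ${\succeq}\in\Pc$.

\begin{theorem}\label{thm:statistical}
Suppose Assumptions 1, 2 and 3\/$'$ hold. With probability one, every sequence of Kemeny minimizers converges to ${\succeq}^*$.
\end{theorem}

Appendix~\ref{app:statistical} proves Theorem~\ref{thm:statistical}. Almost sure convergence implies convergence in probability. So in CEL's setting, for any measurable choice of minimizers and any $\eta>0$,
\[
\Pr\bigl(\rho({\succeq}_n,{\succeq}^*)<\eta\bigr)\to1,
\]
which is their Theorem~2.

The proof shows that each true strict comparison is eventually respected by the estimates. Otherwise, a subsequence of estimates would converge to a preference with a higher error rate than ${\succeq}^*$. Finitely many basic open sets suffice to witness the excess, and the strong law detects it.

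\section{Concluding discussion}\label{sec:discussion}

\subsection{On the original proofs.}

CEL prove their Theorem~1 in four steps. They show that two locally strict preferences consistent with the same exhaustive data coincide. They show that the rationalizations of each experiment form a closed set. They cite the theorem that the closed relations form a compact metrizable space. Finally, they intersect the resulting nested compact sets.

Here the formula ${\succeq}=\cl R$ settles uniqueness and identifies the limit at once, and no sets of rationalizations are formed. A form of compactness is still used, but only the diagonal extraction of Lemma~\ref{lem:selection}, which we prove. This is why local compactness can be dropped.

The saving is larger for the statistical theorem. After their identification lemma, CEL prove that the population criterion is continuous on $\Pc$ and that the sample criterion is almost surely continuous at each point of $\Pc$. They then invoke a uniform law of large numbers and a general consistency theorem from \citet{NM94}. We keep the identification computation and need none of these four further steps. In their place we compare the empirical frequencies of two sets.

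\subsection{On the design and the estimator.}

The proof of Theorem~\ref{thm:revealed} uses exhaustiveness only to make $R_c\cup R_c^{-1}$ dense. Alice therefore need not compare every two alternatives that she has used. The proof of Theorem~\ref{thm:statistical} ends with a fixed positive gap between two error rates. It therefore also covers estimates that miss the minimum of $d_n$ by an amount tending to zero.

\subsection{On convergence rates.}

CEL's Theorem~3 bounds the required sample size when $\Pc$ also has finite VC dimension. That statement rests on uniform deviation inequalities for VC classes. We do not use it, and we claim no simplification of it.

\appendix

\section{Proof of Proposition~\ref{prop:closure}}\label{app:closure}

By Assumption~1, $X\times X$ is metrizable and has a countable base $\Vc$. We fix one for all the appendices.

\begin{lemma}\label{lem:selection}
Every sequence $(F_n)$ of subsets of $X\times X$ has a convergent subsequence.
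\end{lemma}

\begin{proof}
By diagonalization, choose a subsequence along which, for each $V\in\Vc$, the truth value of ``$F_n$ meets $V$'' is eventually constant. A basic set that meets infinitely many of its terms meets all but finitely many. So its upper and lower limits agree.
\end{proof}

We now prove the proposition. The set $\Li{\succeq}_n$ is closed and contains $R$, so it contains $\cl R$. It remains to show that $\Ls{\succeq}_n\subseteq\cl R$; then ${\succeq}_n\to\cl R$, and $\cl R\in\Pc$ by Assumption~2.

Let $z\in\Ls{\succeq}_n$. Choose a subsequence whose $k$-th term meets the ball of radius $1/k$ about $z$. By Lemma~\ref{lem:selection}, a further subsequence converges. Its limit $\succeq$ contains $z$ and $R$, and it belongs to $\Pc$ by Assumption~2. Since $R\subseteq{\succeq}$, the open set $\succ$ is disjoint from $R^{-1}$. Since $R\cup R^{-1}$ is dense, it follows that ${\succ}\subseteq\cl R$. By local strictness,
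\[
z\in{\succeq}=\cl({\succ})\subseteq\cl R. \tag*{\qed}
\]

\section{Proof of Theorem~\ref{thm:revealed}}\label{app:revealed}

By exhaustiveness, $R_c\cup R_c^{-1}$ contains the dense set $D\times D$. A diagonal pair belongs to every ${\succeq}_n$, by completeness. A pair revealed by the problem $B_k$ belongs to ${\succeq}_n$ for all $n\ge k$. Apply Proposition~\ref{prop:closure} with $R=R_c$. \qed

\section{Proof of Theorem~\ref{thm:statistical}}\label{app:statistical}

The observations $z_k$ are independent with common law $\nu(A)=2\int_A q\,dm$, since a pair can be drawn in either order. Let $\nu_n$ be the empirical distribution of $z_1,\dots,z_n$, so that $d_n({\succeq})=\nu_n({\prec})$. By the strong law of large numbers, with probability one,
\begin{equation}\label{eq:slln}
\nu_n(A)\to\nu(A)\quad\text{for $A={\prec}^*$ and for every finite union $A$ of sets in $\Vc$,}
\end{equation}
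because there are only countably many such $A$. Fix a sample satisfying~\eqref{eq:slln}, and any Kemeny minimizers ${\succeq}_n$.

We apply Proposition~\ref{prop:closure} with $R={\succ}^*$. Local strictness gives $\cl R={\succeq}^*$, so $R\cup R^{-1}$ is dense by completeness. It therefore suffices to show that $x\succ^*y$ implies $x\succeq_n y$ for all large $n$.

Suppose this fails for some $x\succ^*y$. By Lemma~\ref{lem:selection} and Assumption~2, we can pass to a subsequence along which $y\succeq_n x$ and ${\succeq}_n\to{\succeq}\in\Pc$. Then $y\succeq x$, so $(x,y)\in\cl({\prec})$ by local strictness. As ${\succ}^*$ is a neighborhood of $(x,y)$, the open set
\[
G={\succ}^*\cap{\prec}
\]
is nonempty. Full support gives $m(G)>0$. Outside the null set ${\sim}\cup{\sim}^*$, the set ${\prec}\setminus{\prec}^*$ coincides with $G$, and ${\prec}^*\setminus{\prec}$ coincides with $G^{-1}$. Since $m$ is symmetric and $q>1/2$ on $G$,
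\begin{equation}\label{eq:gap}
\nu({\prec})-\nu({\prec}^*)=\nu(G)-\nu(G^{-1})=2\int_G(2q-1)\,dm>0.
\end{equation}

Along the subsequence, $\prec$ is the complement of $\Ls{\succeq}_n$. So each point of $\prec$ has a neighborhood in $\Vc$ that is contained in ${\prec}_n$ for all large $n$. These countably many sets cover $\prec$, so by~\eqref{eq:gap} some finite union $W$ of them has $\nu(W)>\nu({\prec}^*)$. For all large $n$ in the subsequence we have $W\subseteq{\prec}_n$, and therefore, by~\eqref{eq:slln},
\[
d_n({\succeq}_n)\ge\nu_n(W)>\nu_n({\prec}^*)=d_n({\succeq}^*).
\]
This contradicts the fact that ${\succeq}_n$ minimizes $d_n$ over $\Pc$. \qed

\end{document}
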